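# Stokes shift in quantum wells: the crossover law between trapping and thermalization

Claude

*Autonomous unpublished manuscript*

**Abstract.** The photoluminescence spectrum is determined for excitons that hop with Miller–Abrahams rates among randomly placed quantum-well states with Gaussian energies. In the limit of long lifetime, the spectrum is proved to be a thermal Gaussian cut off at an explicit energy, with an error that vanishes uniformly in temperature and disorder strength. One closed formula, with no adjustable energy, then gives the Stokes shift. It is quadratic in the absorption linewidth for weak disorder and linear for strong disorder, and it fixes the position and shape of the crossover. As a function of temperature, the shift is largest in the crossover region. At that maximum the emission line is narrower than the absorption line by a factor $\sqrt2$.

---

The Stokes shift $SS$ between excitonic absorption and photoluminescence (PL) is a standard measure of disorder in a quantum well. Two simple laws relate it to the full width at half maximum $W$ of the absorption line. In the model of Yang *et al.* [1], excitons recombine in the local minima of a Gaussian potential, and

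$$SS=0.55\,W. \tag{1}$$

In the model of Gurioli *et al.* [2], they thermalize within the inhomogeneous band at a carrier temperature $T_c$, and

$$SS=0.18\,W^2/k_BT_c. \tag{2}$$

Polimeni *et al.* [3] found both behaviors in InGaAs/GaAs wells, with a crossover near $W=6$ meV. They also showed that heating drives a sample from the first regime toward the second. They took $k_BT_c/W$ as the controlling ratio, but had no law for the intermediate range.

Later work treated the relaxation kinetics explicitly. Simulations by Zimmermann and Runge [4] and by Baranovskii, Eichmann, and Thomas [5] showed that $SS$ can be nonmonotonic in temperature. Analytical treatments rest on two approximate notions. One is a demarcation energy, below which states cannot be emptied in the available time [6]. The other is a transport energy, through which escape proceeds [7]. Movaghar and coworkers [8] obtained an approximate zero-temperature drift of the energy proportional to $(\ln\ln\nu t)^{1/2}$, where $\nu$ is the attempt frequency. Ansari-Rad and Athanasopoulos [9] built a transport-energy theory of both regimes for Förster transfer.

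The closest closed formula is the localized-state ensemble model of Li *et al.* [10], recently extended in Ref. [11]. It multiplies the Gaussian by a Fermi-like factor, but it replaces hopping by escape to a single level whose energy $E_a$ is fitted. Rigorous studies of variable-range hopping have mainly addressed diffusion and conductivity [12]. To our knowledge, no expression for the crossover has been derived from the hopping equations with a controlled error.

In the present work we obtain such an expression for the hopping model of Ref. [5] with a Gaussian density of states. Its form is the one suggested by Refs. [6–10]. What is new is the proof that it is asymptotically exact for the actual random network, at all temperatures at once and with nothing fitted. We also obtain a bound on the PL tail valid for any lifetime, and parameter-free relations at the maximum of $SS$.

The localization sites form a planar Poisson process of density $n$. Site $i$ has position $x_i$ and energy $E_0-\sigma z_i$, where the *depths* $z_i$ are independent standard Gaussian variables. All sites absorb equally, so that $W=\sqrt{8\ln2}\,\sigma$. Excitons do not interact, are created uniformly on the sites, and recombine at the rate $1/\tau$. We measure times in units of $1/\nu$ and lengths in units of half the localization length $a$. The hopping rates [13] are then

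$$w_{ij}=\exp[-|x_i-x_j|-b\,(z_i-z_j)_+],\qquad b=\sigma/k_BT, \tag{3}$$

where $T$ is the lattice temperature and $s_+=\max(s,0)$. The reduced density is $\rho=na^2/4$. We write $\Lambda=\ln\tau$, which is $\ln(\nu\tau)$ in physical units. The sample is a periodic square of any area $\Omega\ge\tau$.

The PL spectrum $P(A)$ is the disorder-averaged fraction of photons emitted from depths in a set $A$. We define $SS$ from its centroid, $SS=\sigma\int z\,dP$, and denote its rms width in energy by $\sigma_{PL}$. Peak positions are treated after the proof.

Let $\varphi$ and $\Phi$ be the standard Gaussian density and distribution function, and put $Q=1-\Phi$ and $\lambda=\varphi/\Phi$. The function $\lambda$ is strictly convex, and $-\lambda'(u)=\lambda(u)[\lambda(u)+u]$ lies between 0 and 1 [14]. Define

$$m=\min(b,\Lambda),\qquad z_t=2\sqrt{(\ln m)_+},\qquad z_d=\frac{\Lambda}{b}+z_t,\qquad u=z_d-b, \tag{4}$$

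$$Z(A)=\int_A e^{bz}\varphi(z)\,dz,\qquad Z_s=Z((-\infty,s])=e^{b^2/2}\,\Phi(s-b). \tag{5}$$

Let $\Gamma_s$ be the thermal distribution $e^{bz}\varphi(z)/Z_s$ restricted to $z\le s$. It has mean $b-\lambda(s-b)$ and variance $1+\lambda'(s-b)$. The distance $d$ between two spectra is the integral of the absolute difference of their distribution functions. It bounds the difference of their centroids.

**Theorem.** *Fix $\rho>0$. There is a constant $C$ such that, for all sufficiently large $\Lambda$ and all $T\ge0$,*

$$d(P,\Gamma_{z_d})\le\Delta,\qquad \Delta=C\,\frac{(\ln\ln\Lambda)^2}{\sqrt{\ln\Lambda}}. \tag{6}$$

*Consequently*

$$\Big|\,SS-\frac{\sigma^2}{k_BT}+\sigma\lambda(u)\Big|\le\sigma\Delta. \tag{7}$$

*If $u\ge\ln\Lambda$, one may replace $\Delta$ by $C\Lambda^{-2}$. Moreover, uniformly in $T$ as $\Lambda\to\infty$,*

$$\sigma_{PL}^2/\sigma^2=1+\lambda'(u)+o(1). \tag{8}$$

*At $T=0$ the formulas are understood as limits, with $\Gamma_{z_d}$ concentrated at $2\sqrt{\ln\Lambda}$.*

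The proof has two parts. Trapping prevents emission from beyond $z_d$, and thermalization prevents any excess of emission from shallower states. Below, $C$ and $c$ are positive constants depending only on $\rho$. A quantity is *negligible* if it is $O(\Lambda^{-j})$ for every $j$, uniformly in $b$ and $\Omega$. We call $b>\sqrt\Lambda/2$ the *cold* case and $b\le\sqrt\Lambda/2$ the *hot* case, and we take $T>0$ until the end of the proof.

We repeatedly use the Mecke formula [15]. For a Poisson process $\omega$ of intensity $\mu$ and any $h\ge0$, it states that
$$\mathbb E\sum_{x\in\omega}h(x,\omega\setminus x)=\int\mathbb E\,h(x,\omega)\,\mu(dx).$$

Let us first consider trapping.

**Lemma 1.** *For all values of the parameters and all $z_1<z_2$,*

$$P((z_2,\infty))\le\frac{Q(z_2)}{Q(z_1)}+2N(z_1), \tag{9}$$

*where*

$$N(z_1)=\rho\int d^2x\int\psi(x,z)\varphi(z)\,dz,\qquad \psi(x,z)=\min\{1,\tau e^{-|x|-b(z_1-z)_+}\}. \tag{10}$$

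*Proof.* Call a site with $z>z_1$ a trap. Put one exciton on each site of a configuration $\omega$, and follow it until it recombines or first occupies a trap. Add a further trap at $x$. Let $f(x,\omega)$ be the expected number of excitons whose first trap is the added one, including the exciton born there. Downward rates do not depend on the energies, so $f$ is independent of the depth of the added trap.

Put $\bar f=\mathbb Ef(0,\omega)$. By the Mecke formula and translation invariance, the fraction of excitons that reach a trap is $Q(z_1)\bar f$, which is at most 1. The fraction whose first trap lies beyond $z_2$ is therefore $Q(z_2)\bar f\le Q(z_2)/Q(z_1)$.

Any other emission from beyond $z_2$ requires the exciton to leave its first trap $i$. This has probability at most
$$\sum_j\min(1,\tau w_{ij})\le\sum_j\psi(x_j-x_i,z_j).$$
The neighbors of $i$ also affect the chance of reaching $i$. We control this correlation by the inequality

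$$f(0,\omega\cup\{(x,z)\})\le f(0,\omega)+f(x,\omega). \tag{11}$$

To prove it, note that an exciton born in $\omega$ follows its trajectory $Y$ in $\omega$ until it hops to one of the two added sites. These hops are triggered by independent clocks with rates $e^{-|Y|}$ and at most $e^{-|Y-x|}$. The exciton can reach the origin only if at least one clock rings along $Y$. Summed over the birth sites in $\omega$, the two ringing probabilities are at most $f(0,\omega)-1$ and $f(x,\omega)-1$. The excitons born on the added sites contribute at most 2, which gives Eq. (11).

The Mecke formula for the pair $(i,j)$ now bounds the fraction leaving their first trap by $2\bar fQ(z_1)N(z_1)\le2N(z_1)$. ∎

In the cold case, take $z_1=z_d+t$ and $z_2=z_d+2t$ with $t>0$, and split the integral in Eq. (10) at $z_*=z_t+t/2$. For $z\le z_*$ we have $b(z_1-z)\ge\Lambda+bt/2$, so this part is at most $2\pi\rho e^{-bt/2}$.

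For $z>z_*$ we have $\psi\le\min(1,e^{\kappa-|x|})$, where
$$\kappa=\min\{\Lambda,b(z-z_*)\}\le m\max(1,z-z_*).$$
The spatial integral is at most $\pi(\kappa^2+2\kappa+2)$. Since $m^2=e^{z_t^2/2}$, this part is at most $Cm^2Q(z_*)\le Ce^{-z_tt/2}$.

Also $b\ge z_t$ and $Q(z_2)/Q(z_1)\le e^{-z_1t}$. After renaming $2t$ as $t$, we obtain

$$P((z_d+t,\infty))\le Ce^{-z_tt/4}\qquad(t\ge0,\ \text{cold case}). \tag{12}$$

We also need a crude estimate, valid for every $b$:

$$P(A)\le(1+2\pi\rho\tau)\int_A\varphi. \tag{13}$$

Indeed, an exciton is born at a depth in $A$ with probability $\int_A\varphi$. Otherwise, consider its walk on the remaining sites, which is independent of the sites with depth in $A$. The mean rate of hopping to the latter is at most $2\pi\rho\int_A\varphi$, and the mean lifetime is $\tau$. By Eq. (13), depths $|z|>3\sqrt\Lambda$ contribute negligibly to the first two moments of $P$.

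Let us now turn to thermalization. We choose a depth $z_0$, a hopping length $R$, and a cutoff $\zeta$ as follows, with $\varepsilon=4\ln\ln\Lambda/\sqrt{\ln\Lambda}$:

$$(z_0,R)=\begin{cases}(z_t-\varepsilon,\ m/\sqrt{\ln\Lambda})&\text{cold},\\ (-\ln\Lambda,\ \Lambda/100)&\text{hot},\end{cases}\qquad \zeta=z_0+\frac{\Lambda-20R}{b}. \tag{14}$$

For large $\Lambda$ we have $z_d-2\varepsilon\le\zeta\le z_d$ in the cold case. In the hot case, both $\zeta-b$ and $u$ exceed $\sqrt\Lambda$. Define
$$\tilde Z=\int_{z_0}^\infty\min(e^{bz},e^{b\zeta})\,\varphi(z)\,dz.$$
In both cases,

$$\Lambda^{1/4}\le R\le\frac{\Lambda}{100},\qquad \rho R^2Q(z_0)\ge(\ln\Lambda)^2,\qquad Z_{z_0}/\tilde Z\ \text{ is negligible}. \tag{15}$$

In the hot case these statements are immediate, because $Z_{z_0}/\tilde Z\le2Q(\ln\Lambda)$. In the cold case $\sqrt{\ln\Lambda}\le z_t\le2\sqrt{\ln\Lambda}$. Hence
$$Q(z_0)\ge c\,m^{-2}e^{\varepsilon z_t}/z_t\ge c\,m^{-2}(\ln\Lambda)^{7/2},$$
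which gives the second statement. For the third, put $s=z_0+\min(1,\zeta-z_0)$. Then $\tilde Z\ge e^{bs}Q(s)$, $Q(s)\ge\Lambda^{-3}$, $b(s-z_0)\ge\sqrt\Lambda/2$, and $Z_{z_0}\le e^{bz_0}$.

**Lemma 2.** *For large $\Lambda$, every $b>0$, and every measurable set $A$,*

$$P(A)\le Z(A)/Z_\zeta+C\Lambda^{-3}. \tag{16}$$

*Proof.* We use a coarse graining and a resistor-network comparison, standard tools in hopping problems [12]. Call a site *deep* if $z>z_0$.

Divide the sample into equal square *blocks* of area between $\mathcal A$ and $4\mathcal A$, where $\mathcal A=e^{10R+b\zeta}/\tilde Z$. Since $e^{bz_0}Q(z_0)\le\tilde Z\le e^{b\zeta}$, Eqs. (14) and (15) give $e^{10R}\le\mathcal A\le\tau/4$, so the blocks fit in the sample. Divide each block into equal square *cells*, and each cell into $M\times M$ *boxes* of side between $R$ and $2R$, with $M=\lceil\Lambda\rceil$.

A box is *open* if it contains a deep site. Boxes fail to be open independently, each with probability at most $q=e^{-(\ln\Lambda)^2}$. A deep site is *anchored* if all the boxes of its cell are open.

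*Step 1. All but a negligible fraction of the excitons reach an anchored site of their own block before recombining.*

Place the birth site at the origin. We ignore recombination up to the time $t_0=e^{2R}$, with a negligible error $t_0/\tau$. A deep birth site is anchored except with probability $M^2q$.

If the birth site is not deep, let $Y$ be the walk with all deep sites removed. The true walk follows $Y$ until it is captured by a deep site, and a deep site at $x$ captures at the rate $e^{-|Y_s-x|}$. The deep sites are independent of $Y$. Define

$$I_t(x)=\int_0^te^{-|Y_s-x|}ds,\qquad H_t=\rho Q(z_0)\int(1-e^{-I_t(x)})\,d^2x.$$

Given $Y$, the deep sites whose capture clocks have rung by time $t$ form a Poisson set of mean size $H_t$. The probability of no capture is thus $e^{-H_t}$.

We have $|\ln I_t(x)-\ln I_t(x')|\le|x-x'|$ and $\int I_t\,d^2x\ge t$. If $I_{t_0}$ exceeds $e^R$ somewhere, it exceeds 1 on a disk of radius $R$. If it does not, then $1-e^{-I_{t_0}}\ge e^{-R}I_{t_0}/2$ everywhere. In either case $H_{t_0}\ge\rho Q(z_0)R^2\ge(\ln\Lambda)^2$. Capture therefore occurs by $t_0$, except with probability $q$.

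Suppose the first capture occurs at time $t$ and at a site that is not anchored. Then no other clock has rung, and the other deep sites leave some box of that cell empty. By the Mecke formula, the total probability of this event is at most

$$\int_0^\infty\min(e^{-H},M^2q)\,dH=M^2q\,[1-\ln(M^2q)],$$

which is negligible.

It remains to keep the exciton in its block. The length hopped per unit time from $x$ has mean at most $U(x)=\sum_je^{-|x-x_j|/2}$. For Poisson sites $\mathbb Ee^{U(x)}\le C$, and $U$ changes by at most a factor $e^{1/2}$ over a unit distance. A union bound gives $U\le2\Lambda$ throughout the disk of radius $e^{4R}$ about the origin, except with probability $Ce^{8R-\Lambda}$. When this bound holds, Markov's inequality shows that the exciton leaves the disk before $t_0$ with probability at most $2\Lambda e^{-2R}$. Finally, the block side is at least $e^{5R}$, so the disk crosses the block boundary for at most a fraction $4e^{-R}$ of the birth positions. This completes Step 1.

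*Step 2. Almost every block is regular, in the following sense.*

Put $g_i=e^{bz_i}$ and $\delta=\Lambda^{-3}$. Let $n_B$ be the number of sites in a block $B$, and $\bar n$ its mean. Let $K_B$ be the sum of $\min(g_i,e^{b\zeta})$ over the anchored sites of $B$. We call $B$ *regular* if:

- $n_B\le(1+\delta)\bar n$;
- $K_B\ge(1-\delta)\bar n\tilde Z$;
- every rectangle formed by two adjacent cells of $B$ contains a straight lengthwise line of $2M$ open boxes.

Each condition fails with negligible probability. The first follows from Chebyshev's inequality. For the second, the same sum taken over all deep sites has mean $\bar n\tilde Z$ and relative variance at most $e^{b\zeta}/(\bar n\tilde Z)\le e^{-10R}/\rho$. The part due to sites that are not anchored has mean at most $M^2q\,\bar n\tilde Z$, so Chebyshev's and Markov's inequalities apply. For the third, a rectangle has $M$ disjoint lines and fails with probability at most $(2Mq)^M$. There are at most $e^\Lambda$ rectangles in a block.

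*Step 3. A regular block has a small resistance.*

Introduce the symmetric conductances $c_{ij}=g_iw_{ij}=e^{-|x_i-x_j|}\min(g_i,g_j)$. For a function $k$ on the sites, let $\mathcal E_B$ be the sum of $c_{ij}(k_i-k_j)^2$ over pairs in $B$. We claim that, for anchored sites $i,j$ of a regular block,

$$(k_i-k_j)^2\le e^{6R-bz_0}\,\mathcal E_B. \tag{17}$$

Deep sites in the same box or in adjacent boxes have $c_{ij}\ge e^{bz_0-5R}$. Select one deep site in each open box. Every cell has an open row and an open column, and we call the selected site at their crossing the *hub* of the cell.

Adjacent hubs are joined inside their rectangle by a path of at most $4M$ such bonds, running through the open lengthwise line. Each bond belongs to at most four rectangles. By the Cauchy–Schwarz inequality, the squared differences of $k$ between adjacent hubs sum to at most $16Me^{5R-bz_0}\mathcal E_B$.

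The resistance between any two nodes of an $l\times l$ grid of unit resistors is at most $C\ln l$ [16], and here $\ln l\le\Lambda$. Each anchored site is within $2M$ bonds of its hub. Hence $(k_i-k_j)^2\le C\Lambda^2e^{5R-bz_0}\mathcal E_B$, which implies Eq. (17).

*Step 4. The emission probability is bounded block by block.*

Let $k_i\in[0,1]$ be the probability that an exciton starting from $i$ emits from a depth in $A$. Then $P(A)=\mathbb E\sum_ik_i/(\rho\Omega)$. Conditioning on the first hop or recombination gives

$$g_ik_i+\tau\sum_jc_{ij}(k_i-k_j)=g_i\mathbf 1_A(z_i). \tag{18}$$

Sum this equation over $i$, first as it stands and then after multiplication by $k_i$. The results are

$$\mathbb E\sum_ig_ik_i=\rho\Omega Z(A),\qquad \tau\,\mathbb E\sum_B\mathcal E_B\le\rho\Omega Z(A). \tag{19}$$

In a regular block, the smallest value of $k$ on anchored sites is at most $\sum_{i\in B}g_ik_i/K_B$. By Eq. (17), the largest such value is at most

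$$\frac{\sum_{i\in B}g_ik_i}{(1-\delta)\bar n\tilde Z}+\big(e^{6R-bz_0}\mathcal E_B\big)^{1/2}.$$

By the Markov property, this also bounds the probability of emission from $A$ for an exciton that has reached an anchored site of $B$. The excitons excluded in Step 1 form a negligible fraction. So do those born in irregular blocks, by Step 2 and the Cauchy–Schwarz inequality. Averaging over the blocks and using Eq. (19), we find

$$P(A)\le\frac{1+\delta}{1-\delta}\,\frac{Z(A)}{\tilde Z}+2\left(\frac{e^{6R-bz_0}\,\bar n\,Z(A)}{\tau}\right)^{1/2}+\text{negligible}. \tag{20}$$

Suppose $Z(A)\le\tilde Z$. Since $\bar n\tilde Z\le4\rho e^{10R+b\zeta}$, Eq. (14) bounds the second term by $4\sqrt\rho\,e^{-2R}$. Thus $P(A)\le Z(A)/\tilde Z+C\delta$, an inequality that is trivial when $Z(A)>\tilde Z$. Finally $Z_\zeta\le\tilde Z+Z_{z_0}$, and Eq. (15) gives Eq. (16). ∎

*Proof of the theorem.* The distributions $\Gamma_s$ are stochastically ordered in $s$. Therefore
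$$d(\Gamma_s,\Gamma_{s'})=|\lambda(s-b)-\lambda(s'-b)|\le|s-s'|.$$
Put $v=\zeta-b$.

Suppose first that $u\ge\ln\Lambda$, which includes the hot case. Then $b\le2\sqrt\Lambda$ and $v\ge\ln\Lambda-1$. Lemma 2 gives $P(A)\le\Gamma_\infty(A)+C\Lambda^{-3}$ for all $A$, so the two distribution functions differ by at most $C\Lambda^{-3}$. Integrating over $|z|\le3\sqrt\Lambda$ and using Eq. (13) outside, we get $d(P,\Gamma_\infty)\le C\Lambda^{-2}$. The distance $d(\Gamma_\infty,\Gamma_{z_d})=\lambda(u)$ is negligible.

Suppose now that $u<\ln\Lambda$. We are in the cold case, with $\zeta\le z_d\le3\sqrt\Lambda$ and $d(\Gamma_\zeta,\Gamma_{z_d})\le2\varepsilon$. Let $F$ and $F_\zeta$ be the distribution functions of $P$ and $\Gamma_\zeta$. By Eq. (12), the region $z>\zeta$ contributes at most $2\varepsilon+C/z_t\le C\varepsilon$ to $d(P,\Gamma_\zeta)$.

For $z\le\zeta$, apply Lemma 2 to $(-\infty,z]$ and to $(z,\zeta]$. With $\eta=P((\zeta,\infty))+C\Lambda^{-3}$, this gives

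$$-\min\{F_\zeta(z),\eta\}\le F(z)-F_\zeta(z)\le C\Lambda^{-3}.$$

By Eq. (13), the positive part of $F-F_\zeta$ contributes $O(\Lambda^{-2})$. It remains to bound
$$J=\int_{-\infty}^\zeta\min\{F_\zeta(z),\eta\}\,dz.$$
Apply Lemma 2 to $(\zeta,z_d+\varepsilon]$ and Eq. (12) with $t=\varepsilon$. Since $\Phi$ is log-concave,

$$\eta\le e^{3\varepsilon\lambda(v)}-1+2\varepsilon,\qquad F_\zeta(\zeta-t)\le e^{-\lambda(v)t}\quad(t\ge0).$$

There are three possibilities.

- If $v\le0$ and $\varepsilon\lambda(v)\ge1$, then $J\le1/\lambda(v)\le\varepsilon$.
- If $v\le0$ and $\varepsilon\lambda(v)<1$, then $\eta\le C\varepsilon\lambda(v)$, because $\lambda(v)>3/4$. Integration gives $J\le C\varepsilon\ln(1/\varepsilon)$.
- If $v>0$, then $\eta\le C\varepsilon$ and $F_\zeta(b-t)\le2Q(t)$, so $J\le\eta v+C\varepsilon\ln(1/\varepsilon)$. For $v\le\ln(1/\varepsilon)$, the first term is at most of the order of the second. For larger $v$, Lemma 2 gives $\eta\le2Q(v)+C\Lambda^{-3}$, whence $\eta v\le C\varepsilon$.

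Thus $d(P,\Gamma_{z_d})\le C\varepsilon\ln(1/\varepsilon)$, which proves Eqs. (6) and (7).

For the width, Lemma 2 and Eq. (12) bound the weight of $P$ farther than $t$ from $\min(b,\zeta)$ by $Ce^{-t/2}+C\Lambda^{-3}$. Together with Eq. (13), this makes the tails of the second moment about that point uniformly small. The same holds for $\Gamma_{z_d}$, so Eq. (8) follows from Eq. (6).

The case $T=0$ follows by letting $b\to\infty$ in the finite sample. The rates converge, and Eq. (13) supplies the domination. ∎

The theorem also controls the PL peak at any fixed spectral resolution. Convolve $P$ and $\Gamma_{z_d}$ with a Gaussian of fixed width $\gamma>0$, in units of $\sigma$. By Eq. (6), the resulting curves differ uniformly by $O(\Delta/\gamma^2)$. The curve obtained from $\Gamma_{z_d}$ has variance at most $1+\gamma^2$, and its logarithm has second derivative at most $-1/(1+\gamma^2)$. The two peaks therefore differ by $o(\sigma)$. Before broadening, $\Gamma_{z_d}$ peaks at $\min(b,z_d)$.

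Let us now compare Eq. (7) with the two classical laws. The depth $z_d$ decreases with $b$ for $b\ge e$, and $u$ vanishes at

$$b_c=\sqrt\Lambda+\sqrt{\tfrac12\ln\Lambda}+o(1). \tag{21}$$

For $b_c-b\gg1$, the term $\lambda(u)$ disappears and $SS=\sigma^2/k_BT+o(\sigma)$. This is Eq. (2) with $T_c=T$. For $b-b_c\gg1$, we have $\lambda(u)=-u+o(1)$, and

$$SS=k_BT\ln(\nu\tau)+\sigma z_t+o(\sigma). \tag{22}$$

At $T=0$, Eq. (22) has the linear form of Eq. (1). Its slope $SS/W$, however, is asymptotically $[\ln\Lambda/(2\ln2)]^{1/2}$ and depends on the lifetime.

The crossover is not located where the two limiting laws intersect, which would be at $b=2\sqrt{\ln\Lambda}$. Thermalization persists up to the much larger linewidth $W_c=\sqrt{8\ln2}\,b_c\,k_BT$. The criterion of Ref. [3] in terms of $k_BT/W$ thus acquires a definite, lifetime-dependent threshold. Beyond it, for $b_c\le b\ll\Lambda/\sqrt{\ln\Lambda}$, there is a third regime. There $SS$ equals $k_BT\ln(\nu\tau)$ to leading order, whatever the linewidth. These results are collected in Table I.

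The dependence on temperature gives a further prediction. For $b=b_c+s$ with $s$ bounded, Eq. (4) gives $u=-2s+o(1)$, so that

$$SS/\sigma=b_c-u/2-\lambda(u)+o(1). \tag{23}$$

The mean of $\Gamma_{z_d}$ never exceeds $\min(b,z_d)$, and $z_d$ is decreasing. The maximum of $SS$ over $T$ must therefore occur at bounded $s$. The function $-u/2-\lambda(u)$ is strictly concave and is largest where $\lambda'(u)=-1/2$, that is, at $u\simeq0.55$, where $\lambda\simeq0.48$. By Eqs. (7) and (8), at the temperature $T_m$ of the maximum,

$$\frac{\sigma_{PL}}{\sigma}\to\frac1{\sqrt2},\qquad \frac{\sigma}{k_BT_m}-\frac{SS}{\sigma}\to0.48. \tag{24}$$

Neither limit contains $n$, $a$, $\nu$, or $\tau$. The maximum exceeds the zero-temperature shift by a factor asymptotic to $[\Lambda/(4\ln\Lambda)]^{1/2}$. This proves the nonmonotonic temperature dependence for all sufficiently long lifetimes.

For $k_BT\ll\sigma$, the line shape of Ref. [10] reduces to a thermal Gaussian with a sharp edge. The theorem justifies that shape for hopping excitons. With the escape attempt time set to $1/\nu$, it also fixes the fitted level at $E_a=E_0-\sigma z_t+o(\sigma)$. This level depends on temperature for $b<\Lambda$.

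The range of validity should be kept in mind. The model assumes uncorrelated site energies, a common lifetime, and no state filling. Equations (9) and (13) hold for any lifetime, but the theorem is asymptotic. Its error bound decreases slowly outside the thermalized regime, and $C$ has not been evaluated. The most disordered samples of Ref. [3] have $SS\approx\sigma$, whereas the trapping regime of the long-lifetime limit has $SS\gg\sigma$. We therefore do not claim a numerical fit to those data.

In conclusion, the PL spectrum of excitons hopping in a Gaussian band has been determined in the long-lifetime limit, with a proven error bound that is uniform in temperature. Trapping and thermalization are the two ends of the single law $SS\simeq\sigma^2/k_BT-\sigma\lambda(z_d-b)$. The transition occurs at $\sigma/k_BT\sim\sqrt{\ln\nu\tau}$ and passes through a maximum of the shift, at which the ratio of emission to absorption width is $1/\sqrt2$.

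**Table I.** Stokes shift and rms PL width for $\Lambda=\ln(\nu\tau)\to\infty$, with $b=\sigma/k_BT$. All entries hold up to $o(\sigma)$, and decimal constants are rounded.

| Range | $SS$ | $\sigma_{PL}$ |
|---|---|---|
| $b_c-b\to\infty$ | $\sigma^2/k_BT$ | $\sigma$ |
| $b=b_c+s$, $s$ bounded | $\sigma[b-\lambda(-2s)]$ | $\sigma[1+\lambda'(-2s)]^{1/2}$ |
| maximum, $b=b_c-0.28$ | $\sigma(b_c-0.76)$ | $\sigma/\sqrt2$ |
| $b-b_c\to\infty$, $b\le\Lambda$ | $k_BT\Lambda+2\sigma\sqrt{\ln b}$ | $0$ |
| $b\ge\Lambda$ | $k_BT\Lambda+2\sigma\sqrt{\ln\Lambda}$ | $0$ |
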